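\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{question}{\textbf{Question}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{lemma}{\textbf{Lemma}}

\def\Q {\mathbb{Q}}
\def\QQ {\overline{\Q}}
\def\C {\mathbb{C}}
\def\HH {\mathcal{H}}
\def\FF {\mathcal{F}}
\def\PP {\mathcal{P}}
\def\BB {\mathcal{B}}
\def\UU {\mathcal{U}}
\def\CC {\mathcal{C}}
\def\e {\epsilon}
\def\s {\sigma}
\def\la {\lambda}
\def\dist {\operatorname{dist}}

\numberwithin{equation}{section}

\begin{document}

\title[ENTIRE FUNCTIONS AND THEIR MULTIPLIERS]{ENTIRE FUNCTIONS ARE NOT DETERMINED BY THEIR MULTIPLIERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1987, C. McMullen proved that the multipliers of the cycles of a rational map, other than a flexible Latt\`es map, determine it up to finitely many conjugacy classes. Z. Ji and J. Xie later showed that a generic rational map is determined uniquely, and F. Pakovich asked whether, Latt\`es maps aside, maps with the same multipliers always arise by exchanging the factors of compositions. We settle both problems for entire functions, in the negative. A generic entire function shares its multipliers, period by period, with a dense set of indecomposable ones. We also construct continuum many non-conjugate indecomposable entire functions which have the same discrete multiplier spectrum and whose periodic points are exactly the algebraic numbers.
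\end{abstract}

\maketitle

\section{Introduction}

The \textit{multiplier} of a cycle $z_1\mapsto z_2\mapsto\cdots\mapsto z_n\mapsto z_1$ of a holomorphic map $f$ is the number $f'(z_1)\cdots f'(z_n)$. Let $\Lambda_n(f)$ be the multiset of the multipliers of the cycles of exact period $n$, each cycle being counted once. The sequence $(\Lambda_n(f))_{n\geq 1}$ is the \textit{multiplier spectrum} of $f$, and maps with the same spectrum are \textit{isospectral}. For instance, an entire function is isospectral to its conjugates by affine maps. More generally, $u\circ v$ and $v\circ u$ are isospectral, since $v$ carries the cycles of the first map bijectively to those of the second. Two maps are \textit{equivalent} if they are joined by a finite chain of such exchanges. An entire function $f$ is \textit{prime} if, in every decomposition $f=u\circ v$ into entire functions, $u$ or $v$ is affine. A prime function is equivalent only to its conjugates.

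The problem of recovering a map from its multipliers goes back to 1987, when McMullen \cite{mc} proved that, outside the flexible Latt\`es families, only finitely many conjugacy classes of rational maps of a given degree $d\geq 2$ share a spectrum. He asked about uniqueness, and Poonen \cite[Question 2.43]{sil} asked whether it holds at least generically. In 2023, Ji and Xie \cite{jx} proved that it does. Pakovich \cite[Problem 3.1]{pak} asked whether there are isospectral rational maps which are neither Latt\`es maps nor equivalent, and Ji and Xie conjectured that there are none. An account of this subject can be found in \cite{xie}; for H\'enon maps, see \cite{cd}.

Some multiplier rigidity survives for transcendental functions: Buff, Gauthier, Huguin and Raissy \cite{bghr} showed that a non-affine entire function whose multipliers are all integers of one imaginary quadratic field is a power map or a Chebyshev map. McMullen's theorem, read literally, does not survive, because the functions $\exp(z^n/n)$ have different orders and are all equivalent to $e^z$. This example leaves open the transcendental case of the two other problems. Let $\HH$ be the space of entire functions with the topology of locally uniform convergence. The word \textit{generic} will refer to Baire category in $\HH$.

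\begin{question}\label{q1}
Is a generic entire function determined, up to conjugacy, by its multiplier spectrum? Are isospectral transcendental entire functions always equivalent?
\end{question}

The closest work we know is that of Buff, Gorbovickis and Huguin \cite[Theorem 4 and the remarks after it]{bgh}. For a countable dense set $A\subseteq \C$ and dense sets $\Lambda_n\subseteq\C$, they found a dense set of entire functions whose periodic points lie in $A$ and whose multipliers of period $n$ lie in $\Lambda_n$. In a related direction, Krumm, Marques, Moreira and Trojovsk\'y \cite{kmmt} prescribed the number of algebraic cycles of each period. These results do not control which multipliers occur, or how often, so they do not produce isospectral functions.

Here we show that both parts of Question \ref{q1} have a negative answer. (The rational case is not affected by our results.) First, every dense spectrum is realized exactly, and near every function.

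\begin{theorem}\label{1}
For each $n\geq 1$, let $\Lambda_n$ be a countable multiset which is dense in $\C$. Then every nonempty open subset of $\HH$ contains continuum many pairwise non-conjugate prime transcendental functions $f$ such that $\Lambda_n(f)=\Lambda_n$ for all $n\geq 1$.
\end{theorem}

\begin{corollary}\label{c1}
For a generic $f\in\HH$, the entire functions isospectral to $f$ are dense in $\HH$ and fall into continuum many equivalence classes.
\end{corollary}

One could still hope for rigidity when the spectrum is discrete, as it is for a hyperbolic rational map, or when one also knows the periodic points and the multiplier at each of them. Our second theorem excludes both possibilities.

\begin{theorem}\label{2}
Let $A$ be a countable dense subset of $\C$. There is a family of continuum many pairwise non-conjugate prime transcendental entire functions which are isospectral, have only repelling cycles, and have exactly $A$ as their set of periodic points. The family can be chosen with either one of the following properties:
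\begin{itemize}
\item[(A)] for every $X>0$, each member has only finitely many cycles (of all periods together) with multiplier of modulus at most $X$;
\item[(B)] for every $a\in A$, the multiplier of the cycle through $a$ is the same for all members.
\end{itemize}
\end{theorem}

For $A=\QQ$, a complex number is periodic for these functions if and only if it is algebraic. Note that, by \cite{bghr}, the discrete spectrum in (A) cannot be contained in $\mathbb{Z}[i]$.

All our functions are limits of polynomials, with finitely many cycles frozen at each step. In Theorem \ref{1}, multipliers are adjusted as in \cite{bgh}, and unwanted cycles are kept out by the combination of Rouch\'e's theorem with high order vanishing that Marques and Moreira \cite{mm} used for preimages. A discrete spectrum leaves no room for such adjustments. For Theorem \ref{2}(A) we therefore build all the functions simultaneously, and each of them copies the multipliers that the others have. The main point is to add one prescribed cycle to a polynomial while every other new cycle has a very large multiplier.

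\section{The proofs}

We write $f^{\circ n}$ for the $n$-th iterate of $f$ and $B(0,r)$ for the open disc of radius $r$, and we fix a complete metric on $\HH$. A function $f$ \textit{retains} a cycle $\gamma$ of $g$ if $f=g$ on $\gamma$ and the two multipliers of $\gamma$ are equal.

\subsection{The common scheme}

For $k\geq 1$, let $\PP_k$ be the set of $f\in\HH$ for which there are radii $k\leq r<R$ such that $f$ has no zero in $r\leq |z|\leq R$, the number of its zeros in $B(0,r)$ (with multiplicity) is a prime $p\geq k$, and
\[
\max_{|z|=r}|f(z)|<\min_{|z|=R}|f(z)|.
\]
This set is open, by Rouch\'e's theorem, and contains all polynomials of prime degree at least $k$.

\begin{lemma}\label{tree}
Suppose that for every binary word $\s$, of length $k\geq 0$, we are given a nonempty closed set $\FF_\s\subseteq\HH$ and a finite set $\Gamma_\s$ of cycles, retained by all members of $\FF_\s$, such that
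\begin{itemize}
\item[(i)] $\FF_\s$ has diameter at most $2^{-k}$, and $\FF_\s\subseteq\PP_k$ if $k\geq1$;
\item[(ii)] $\FF_{\s0}$ and $\FF_{\s1}$ are disjoint subsets of $\FF_\s$;
\item[(iii)] $\Gamma_\s\subseteq\Gamma_{\s0}\cap\Gamma_{\s1}$, and the cycles of $\Gamma_\s$ cover at least $k$ points;
\item[(iv)] if $f\in\FF_\s$, every cycle of $f$ in $B(0,k)$ with period at most $k$ and multiplier of modulus at most $k$ belongs to $\Gamma_\s$.
\end{itemize}
For an infinite binary word $\omega$, let $f_\omega$ be the only function lying in $\FF_\s$ for all prefixes $\s$ of $\omega$. Then $f_\omega$ is transcendental and prime, and its cycles are exactly those of the corresponding sets $\Gamma_\s$. The functions $f_\omega$ represent continuum many conjugacy classes.
\end{lemma}

\begin{proof}
The assertion on cycles follows from (iv). The function $f=f_\omega$ belongs to every $\PP_k$, so it is nonzero and has infinitely many zeros. Thus it is transcendental.

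Suppose that $f=u\circ v$. Given $k$, take $r,R,p$ as above, and $s$ strictly between the displayed maximum and minimum. The component $U$ of $\{|f|<s\}$ containing $B(0,r)$ lies in $B(0,R)$, and $f:U\to B(0,s)$ is proper of degree $p$. Hence $v:U\to v(U)$ and $u:v(U)\to B(0,s)$ are proper, and the product of their degrees is $p$. So $v$ is injective on $B(0,k)$ or $u$ is injective on $v(B(0,k))$. One of these alternatives holds for infinitely many $k$. Therefore $v$ is injective on $\C$, or $u$ is injective on $v(\C)$, which omits at most one point. It follows that $v$ or $u$ is affine.

Finally, the functions $f_\omega$ are distinct, and those with prefix $00$ have two common periodic points $x\neq y$. If $f$ and $\phi^{-1}\circ f\circ \phi$ are two of the latter, with $\phi$ affine, then $\phi(x)$ and $\phi(y)$ are among the countably many periodic points of $f$. So each conjugacy class contains only countably many of these functions.
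\end{proof}

\subsection{Proof of Theorem \ref{1} and Corollary \ref{c1}}

List the pairs $(n,\la)$ with $\la\in\Lambda_n$, repeated according to multiplicity, as $(n_i,\la_i)$, $i\geq 1$. To each word $\s$ of length $k$ we shall attach
\begin{itemize}
\item a polynomial $P_\s$ and a closed ball $\BB_\s\subseteq\HH$ centered at $P_\s$;
\item a finite set $\Gamma_\s$ of cycles of $P_\s$ with distinct labels, including $1,\ldots,k$, where the cycle labelled $i$ has period $n_i$ and multiplier $\la_i$;
\item a polynomial $W_\s$ whose zeros are exactly the points of these cycles, each of order at least $2$.
\end{itemize}
Labels will never change. We put
\[
\FF_\s=\{f\in\BB_\s:\ (f-P_\s)/W_\s \mbox{ is entire}\}.
\]
For the empty word, take $\Gamma=\emptyset$, $W=1$ and a small ball, centered at a polynomial, which lies in the given open set and contains no affine function.

Suppose that the data $P,\Gamma,W$ of a word $\s$ of length $k-1$ are defined. We modify them in three steps. Each time we add to $P$ a multiple of $W$, so small that $P$ stays in the interior of $\BB_\s$. Whenever a cycle $\gamma$ joins $\Gamma$, we multiply $W$ by $\prod_{x\in\gamma}(z-x)^2$.

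\smallskip
\textit{Step 1.} If the label $k$ is still unused, we create a cycle for it. Write $n=n_k$, choose $\mu$ with $\mu^n=\la_k$, and let $V$ be a multiple of $W$ with $\deg V>\deg P$. For $T>0$ and $1\leq j\leq n$, let $\ell_j$ be the affine function with derivative $\mu$ which sends $jT$ to $(j+1)T$ if $j<n$, and to $T$ if $j=n$. By comparing degrees, we see that
\[
\phi_j(w)=\frac{\ell_j(Tw)-P(Tw)}{V(Tw)}
\]
tends to $0$ uniformly on $|w-j|\leq 1/2$, as $T\to\infty$. Let $S_T$ be the polynomial of degree less than $2n$ with the same value and derivative as $\phi_j$ at $j$, for every $j$. Its coefficients tend to $0$, so $P(z)+V(z)S_T(z/T)$ tends to $P$ in $\HH$. This polynomial has the cycle $\{T,2T,\ldots,nT\}$, with multiplier $\la_k$. For a large $T$, we take it as the new $P$, and add this cycle to $\Gamma$ with the label $k$.

\smallskip
\textit{Step 2.} Put $m=k!$, and choose $r>k$ such that $P^{\circ m}(z)\neq z$ for $|z|=r$. By Rouch\'e's theorem, there are an integer $M$ and an open neighbourhood $\UU\subseteq\BB_\s$ of $P$ such that $f^{\circ m}(z)-z$ has exactly $M$ zeros in $B(0,r)$, with multiplicity, for all $f\in\UU$.

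Suppose that a zero of $P^{\circ m}(z)-z$ in $B(0,r)$ lies on a cycle $\gamma\notin\Gamma$, of period $n$. Since $W$ does not vanish on $\gamma$, Hermite interpolation lets us make any small change in the $n$ values of $P'$ on $\gamma$ by adding a small multiple of $W$ which vanishes on $\gamma$. The product map $\C^n\to\C$ is open, and the $\la_i$ with $n_i=n$ and $i$ unused are dense. So we can give $\gamma$ one of these multipliers, keeping $P$ in $\UU$, and add $\gamma$ to $\Gamma$ with the corresponding label.

Each such operation freezes at least one more fixed point of $P^{\circ m}$ in $B(0,r)$. Hence, after at most $M$ operations, all of these fixed points lie on cycles of $\Gamma$. Now replace $W$ by $W^{M+1}$. If $f\in\UU$ and $(f-P)/W$ is entire, then $f^{\circ m}-P^{\circ m}$ vanishes to order greater than $M$ along the cycles of $\Gamma$. Thus each zero of $P^{\circ m}(z)-z$ in $B(0,r)$ is a zero of $f^{\circ m}(z)-z$ of the same multiplicity. These account for all $M$ zeros, so every cycle of $f$ in $B(0,k)$ of period at most $k$ belongs to $\Gamma$.

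\smallskip
\textit{Step 3.} Choose $s\geq 0$ such that $s+\deg W$ is a prime greater than $k$ and $\deg P$. For two small distinct nonzero numbers $\e_0,\e_1$, put $P_{\s j}=P+\e_jz^sW$, $\Gamma_{\s j}=\Gamma$ and $W_{\s j}=W$. Take for $\BB_{\s0}$ and $\BB_{\s1}$ sufficiently small disjoint balls in $\UU\cap\PP_k$.

\smallskip
Conditions (i)--(iv) hold, and along each infinite word every label is used exactly once. Theorem \ref{1} now follows from Lemma \ref{tree}.

For the corollary, let $\Delta\subseteq\C\setminus\{1\}$ be an open disc. The set of functions having a cycle of period $n$ with multiplier in $\Delta$ is open, by the implicit function theorem, and dense, by Theorem \ref{1}. Using countably many discs, we see that all $\Lambda_n(f)$ are dense for a generic $f$. They are countable if $f$ is not affine, so Theorem \ref{1} applies to them.
\qed

\smallskip
We remark that a generic $f$ has no root of unity among its multipliers: this condition defines a $G_\delta$ set, which is dense by Theorem \ref{1}. Thus Corollary \ref{c1}, like Theorem \ref{2}, remains true if the spectrum is defined by counting the fixed points of each iterate with multiplicity, as is customary for rational maps.

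\subsection{Polynomials with prescribed small multipliers}

For a polynomial $P$ of degree at least $2$, let $K(P)$ be the set of points with bounded orbit, and let $\CC(P,X)$ be the set of cycles with multiplier of modulus at most $X$. We call $P$ \textit{escaping} if $K(P)$ contains no critical point. Besides Runge's theorem, we shall use two classical facts.
\begin{itemize}
\item If $P$ is escaping, then $K(P)$ is nowhere dense and $|(P^{\circ m})'|>1$ on $K(P)$ for some $m\geq1$ (see \cite[Theorem 19.1]{mil}). In particular, all cycles of $P$ are repelling.
\item (Hilbert's lemniscate theorem, \cite[Theorem 5.5.8]{ran}.) If $L$ is a compact set with connected complement and $\Omega$ is a neighbourhood of $L$, there is a nonconstant polynomial $H$ with $|H|<1$ on $L$ and $|H|>1$ outside $\Omega$.
\end{itemize}

Let $L$ be a finite union of disjoint closed Jordan domains, and let $g$ be holomorphic near $L$. Denote by $K(g,L)$ the compact set of points whose orbit stays in $L$, and by $\CC(g,L,X)$ the set of cycles in $L$ with multiplier of modulus at most $X$. A point $z\in\C$ is \textit{free} if, for some $j\geq0$, the points $z,\ldots,g^{\circ (j-1)}(z)$ lie in the interior of $L$ and $g^{\circ j}(z)\notin L$. Put
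\[
Z(g,L)=g(\partial L)\cup\{z\in L:\ g'(z)=0\}.
\]
The pair $(g,L)$ is \textit{admissible} if all points of the compact set $Z(g,L)$ are free and $|(g^{\circ m})'|>1$ on $K(g,L)$ for some $m\geq 1$. In this case $K(g,L)$ lies in the interior of $L$.

For example, let $P$ be escaping. There are arbitrarily large discs $D=B(0,\rho)$ such that $|P(z)|>2|z|$ outside $D$ and $\partial D$ avoids the critical orbits. For such a disc, which we call \textit{suitable}, the pair $(P,\overline{D})$ is admissible and $K(P,\overline{D})=K(P)$.

We say that $h$ is \textit{close to $g$ on $L$} if $h$ is holomorphic near $L$, and $h-g$ and $h'-g'$ are uniformly small on $L$. Near a given repelling cycle of $g$ in the interior of $L$, such an $h$ has exactly one cycle of the same period, called its \textit{continuation}. The next lemma is a form of the usual stability of expanding maps.

\begin{lemma}\label{stable}
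Let $(g,L)$ be admissible, $Z=Z(g,L)$ and $X\geq0$. For every small $\delta>0$ there are $0<c\leq1$ and $\kappa>1$ such that, for all $h$ sufficiently close to $g$ on $L$:
\begin{itemize}
\item[(a)] if $\dist(z,Z)<2\delta$, the $h$-orbit of $z$ stays in the interior of $L$ until it reaches a point at distance greater than $\delta$ from $L$;
\item[(b)] $|(h^{\circ n})'(z)|\geq c\kappa^n$ whenever $z,\ldots,h^{\circ(n-1)}(z)$ belong to
\[
E=\{w\in L:\ \dist(w,Z)\geq2\delta\};
\]
\item[(c)] $(h,L)$ is admissible;
\item[(d)] $\CC(g,L,X)$ is finite, and every cycle in $\CC(h,L,X)$ is the continuation of a cycle in $\CC(g,L,X)$.
\end{itemize}
\end{lemma}

\begin{proof}
By continuity, the conclusion of (a) holds near each point of $Z$, if $\delta$ is small and $h$ is close to $g$. So (a) follows from the compactness of $Z$.

Choose $m$ and $\kappa>1$ with $|(g^{\circ m})'|>\kappa^m$ on $K(g,L)$. There is $l\geq m$ such that, for $h$ close to $g$, we have $|(h^{\circ m})'(z)|>\kappa^m$ whenever the first $l$ points of the $h$-orbit of $z$ lie in $L$. Otherwise, a limit of counterexamples, with $l\to\infty$ and $h\to g$, would be a point of $K(g,L)$ with $|(g^{\circ m})'|\leq\kappa^m$. Also, $|h'|\geq\beta$ on $E$ for some fixed $0<\beta\leq 1$. Given an orbit segment in $E$, remove blocks of $m$ points from its beginning until fewer than $l$ points remain. This gives (b), with $c=(\beta/\kappa)^l$.

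For $h$ close to $g$, the points of $Z(h,L)$ are at distance less than $2\delta$ from $Z$, so they are free for $h$ by (a). Again by (a), $K(h,L)\subseteq E$. Now (b) gives (c).

Applying (b) to many turns around a cycle of $h$ in $L$, of period $n$, we see that its multiplier has modulus at least $\kappa^n$. So the periods in $\CC(h,L,X)$ are uniformly bounded. For each $n$, the fixed points of $g^{\circ n}$ in $K(g,L)$ are repelling, hence isolated, hence finite in number. Thus $\CC(g,L,X)$ is finite. If the rest of (d) failed, we would find $h_i\to g$ and points $z_i\to z$ on cycles of $\CC(h_i,L,X)$ of a common period $n$, none of which is such a continuation. Then $z\in K(g,L)$, $g^{\circ n}(z)=z$ and $1<|(g^{\circ n})'(z)|\leq X$, so the cycle $\gamma$ of $z$ belongs to $\CC(g,L,X)$. By Rouch\'e's theorem, $h_i^{\circ n}$ has just one fixed point near $z$ for large $i$. Hence $z_i$ lies on the continuation of $\gamma$, a contradiction.
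\end{proof}

We now turn an admissible pair into a polynomial without creating small multipliers. High powers of a lemniscate polynomial were used by Lindsey and Younsi \cite[Section 5]{ly} to shape Julia sets; for Runge approximation with control of critical points and values, see Bishop and Lazebnik \cite{bl}.

\begin{lemma}\label{wall}
Let $(g,L)$ be admissible, let $\Gamma$ be a finite set of cycles of $g$ in $L$, and let $X\geq0$ and $\e>0$. In every sufficiently large degree there is an escaping polynomial $Q$ such that $|Q-g|<\e$ on $L$, the cycles of $\Gamma\cup\CC(g,L,X)$ are retained by $Q$, and
\[
\CC(Q,X)=\CC(g,L,X).
\]
\end{lemma}

\begin{proof}
Take $Z,\delta,c$ and $E$ from Lemma \ref{stable}, and let $F$ be the finite set covered by $\Gamma\cup\CC(g,L,X)$. Since $g(\partial L)\subseteq Z$, there is an open neighbourhood $\Omega$ of $L$, within distance $\delta$ of $L$, on which $g$ is holomorphic and such that
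\begin{equation}\label{near}
\dist(g(z),Z)<\delta/2\quad\mbox{for all } z\in\Omega\setminus L.
\end{equation}
Let $H$ be given by Hilbert's theorem. After multiplying it by a constant close to $1$, we may assume that $H'\neq0$ where $|H|=1$. For a small $\eta>0$, the sets
\[
L^-=\{|H|\leq1-\eta\},\quad L^+=\{|H|\leq1+\eta\},\quad Y=\{1-\eta\leq|H|\leq1+\eta\}
\]
satisfy $L\subseteq L^-\setminus Y$ and $L^+\subseteq\Omega$, and $H'$ has no zero on $Y$.

The complement of $L^+$ is connected. By Runge's theorem, followed by a small Hermite correction, there is a polynomial $G$, as close to $g$ on $L^+$ as we wish, with $G=g$ and $G'=g'$ on $F$. Fix $x_0\in L$, and define
\[
Q=G+WH^N,\quad\mbox{where}\quad W(z)=(z-x_0)^s\prod_{x\in F}(z-x)^2
\]
and $0\leq s<\deg H$. Every large degree is obtained in this way. There are only finitely many choices for $W$, and the estimates below are uniform in them.

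Clearly $Q$ retains the required cycles. As $N\to\infty$, we have $Q\to G$ uniformly on $L^-$, which is a neighbourhood of $L$. So we can fix $G$, with $|G-g|<\delta/2$ on $L^+$, in such a way that, for all large $N$, Lemma \ref{stable} applies to $h=Q$ and $|Q-g|<\min\{\e,\delta/2\}$ on $L^-$.

Let $R=\max_{z\in L^+}|z|$. Outside $L^+$, the function $|W|$ has a positive lower bound, $|H|>1+\eta$, and $|G(z)|+2|z|+R$ is bounded by a fixed power of $|H(z)|$. Hence $|Q(z)|>2|z|+R$ there, for large $N$, and so $K(Q)\subseteq L^+$. Lemma \ref{stable}(a) then yields
\begin{equation}\label{far}
\dist(z,Z)\geq2\delta\quad\mbox{for all } z\in K(Q).
\end{equation}
If $z\in L^-\setminus L$, then $\dist(Q(z),Z)<\delta$ by (\ref{near}), so $z\notin K(Q)$. Therefore
\[
K(Q)\subseteq E\cup Y.
\]

Now let $z\in K(Q)\cap Y$. By (\ref{near}) we have $\dist(G(z),Z)<\delta$, while $\dist(Q(z),Z)\geq2\delta$ by (\ref{far}). Thus $|W(z)H(z)^N|\geq\delta$, and for large $N$
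\begin{eqnarray*}
|Q'(z)| & = & \left|G'(z)+W(z)H(z)^N\left(\frac{W'(z)}{W(z)}+N\frac{H'(z)}{H(z)}\right)\right|\\
 & \geq & \delta\left(N\min_Y\left|\frac{H'}{H}\right|-\max_Y\left|\frac{W'}{W}\right|\right)-\max_Y|G'|\ >\ \frac{X+1}{c}.
\end{eqnarray*}
Since $Q'\neq0$ on $E$ too, by Lemma \ref{stable}(b), the polynomial $Q$ is escaping.

A cycle of $Q$ with $t\geq1$ points in $Y$ consists of these points and of at most $t$ orbit segments in $E$. By Lemma \ref{stable}(b), each segment contributes a factor of modulus at least $c$ to the multiplier, whose modulus is therefore at least $(X+1)^t>X$. So the cycles of $\CC(Q,X)$ lie in $L$. By Lemma \ref{stable}(d), they are continuations of cycles of $\CC(g,L,X)$, and the latter are their own continuations because $Q$ retains them.
\end{proof}

The three operations needed for Theorem \ref{2} follow from this lemma.

\begin{lemma}\label{moves}
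Let $P$ be an escaping polynomial, $\UU$ a neighbourhood of $P$ in $\HH$, $X\geq0$, and $\Gamma\supseteq\CC(P,X)$ a finite set of cycles of $P$. Each of the following can be achieved by an escaping polynomial $Q\in\UU$ of any sufficiently large degree.
\begin{itemize}
\item[(a)] Given $n\geq1$ and $|\la|>1$: $Q$ retains $\Gamma$, has a further cycle $\gamma$ with period $n$ and multiplier $\la$, and $\CC(Q,X)\subseteq\Gamma\cup\{\gamma\}$.
\item[(b)] Given a point $a$ not covered by $\Gamma$ and $|\la|>1$: $Q$ retains $\Gamma$, has a cycle $\gamma$ through $a$ with multiplier $\la$, and $\CC(Q,X)\subseteq\Gamma\cup\{\gamma\}$.
\item[(c)] Given, for each $\gamma\in\Gamma$, a number $\la_\gamma^*$ sufficiently near its multiplier and points $x^*$ sufficiently near the points $x\in\gamma$: $Q(x^*)=P(x)^*$ for all these points, the resulting cycles $\gamma^*$ have multipliers $\la_\gamma^*$, and $\CC(Q,X)\subseteq\{\gamma^*:\gamma\in\Gamma\}$.
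\end{itemize}
\end{lemma}

\begin{proof}
The set $\UU$ contains all entire functions which are close enough to $P$ on a certain compact set. Let $D$ be a suitable disc containing that set (and the point $a$, in case (b)). By Lemma \ref{wall}, it suffices to find an admissible pair $(g,L)$ with the stated cycles, such that $L$ contains that compact set and $g$ is close to $P$ on it.

\smallskip
(a) Choose $\mu$ with $\mu^n=\la$, and points $w_1,\ldots,w_n$ at distance greater than $|\mu|+2$ from each other and from $\overline D\cup P(\overline D)$. Put $w_{n+1}=w_1$. Let $L$ be the union of $\overline D$ and the closed unit discs centered at the $w_j$. Define $g=P$ near $\overline D$, and $g(z)=w_{j+1}+\mu(z-w_j)$ near the $j$-th disc. Since $|\mu|>1$, the set $g(\partial L)$ misses $L$. An orbit leaving $\overline D$ also leaves $L$, so the critical points are free and $K(g,L)=K(P)\cup\{w_1,\ldots,w_n\}$. Thus $(g,L)$ is as required.

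\smallskip
(b) First we put $a$ in general position. Let $\psi(z)=z+tW(z)$, where $W$ is a polynomial which vanishes on the cycles of $\Gamma$ but not at $a$. For small $t$, the map $\psi$ is univalent and close to the identity on a large disc around $\overline D\cup P(\overline D)$. Hence
\[
g_0=\psi^{-1}\circ P\circ\psi,\qquad L_0=\psi^{-1}(\overline D)
\]
form an admissible pair, $g_0$ is close to $P$ and retains $\Gamma$, and $\CC(g_0,L_0,X)=\CC(P,X)$. Let $O$ be the union of the critical orbits of $P$, critical points included. We choose $t$ so that $\psi(a)$ lies in $D$ and avoids the meagre set
\[
K(P)\cup\bigcup_{j\geq0}(P^{\circ j})^{-1}\big(O\cup P(\partial D)\big).
\]
Then the $g_0$-orbit of $a$ stays in the interior of $L_0$ until it reaches a point $b=g_0^{\circ j}(a)\notin L_0$, and $(g_0^{\circ j})'(a)\neq0$. Moreover, $b$ is not in the compact set $Z_0$ formed by $g_0(\partial L_0)$ and by the first points outside $L_0$ of the critical orbits of $g_0$.

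Define $g=g_0$ near $L_0$, and $g(z)=a+\mu(z-b)$ near $b$, where $\mu=\la/(g_0^{\circ j})'(a)$. Then $a$ and $b$ lie on a cycle $\gamma$ of period $j+1$ and multiplier $\la$. Fix $1<\theta<|\la|$. A sufficiently small closed disc $\Delta$ centered at $b$ misses $L_0\cup Z_0$, its images $g(\Delta),\ldots,g^{\circ j}(\Delta)$ lie in the interior of $L_0$, and
\[
g^{\circ(j+1)}(z)\notin L_0,\qquad |g^{\circ(j+1)}(z)-b|\geq\theta|z-b|\qquad\mbox{for all } z\in\Delta.
\]
Put $L=L_0\cup\Delta$. The points of $Z(g_0,L_0)$ are still free, because $\Delta$ misses $Z_0$. The last display shows that the points of $g(\partial\Delta)$ are free, and that $K(g,L)\cap\Delta=\{b\}$. In particular, $\gamma$ is the only new cycle.

It remains to check the expansion. The compact set $K(g,L)$ is disjoint from $Z(g_0,L_0)$, so $K(g,L)\cap L_0$ lies in the set $E$ of Lemma \ref{stable} for $(g_0,L_0)$, if $\delta$ is small. An orbit in $K(g,L)$ either stays in $E$, or stays in $E$ until it reaches $b$ and then follows the repelling cycle $\gamma$. By Lemma \ref{stable}(b), $|(g^{\circ m})'|\to\infty$ uniformly on $K(g,L)$. So $(g,L)$ is admissible.

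\smallskip
(c) Let $q$ be the number of points covered by $\Gamma$, and let $\la_\gamma\neq 0$ be the multiplier of $\gamma$. Take $g=P+S$, where $S$ is the polynomial of degree less than $2q$ determined by $g(x^*)=P(x)^*$ and $g'(x^*)=P'(x)$, except that at one point of each cycle we require $g'(x^*)=P'(x)\la^*_\gamma/\la_\gamma$. Then $S\to0$ as $x^*\to x$ and $\la_\gamma^*\to\la_\gamma$, and $\gamma^*$ is the continuation of $\gamma$. By Lemma \ref{stable}(c) and (d), the pair $(g,\overline D)$ is as required.
\end{proof}

\subsection{Proof of Theorem \ref{2}}

Write $A=\{a_1,a_2,\ldots\}$, without repetitions. To each word $\s$ of length $k$ we shall attach an escaping polynomial $P_\s$, a closed ball $\BB_\s$ centered at it, and a finite set $\Gamma_\s\supseteq\CC(P_\s,k)$ of its cycles, which are contained in $A$ and cover $a_1,\ldots,a_k$. This time
\[
\FF_\s=\{f\in\BB_\s:\ f\mbox{ retains }\Gamma_\s\}.
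\]
For the empty word, take $z^2+3$, a small ball and $\Gamma=\emptyset$.

Let $\s$ have length $k-1$. In each of the cases (A) and (B), we shall obtain from $P_\s$ an escaping polynomial $P$ in the interior of $\BB_\s$, which retains $\Gamma_\s$, and a finite set $\Gamma$ of cycles of $P$ such that
\begin{equation}\label{goal}
\Gamma\supseteq\Gamma_\s\cup\CC(P,k)\quad\mbox{and}\quad a_k\in\bigcup_{\gamma\in\Gamma}\gamma\subseteq A.
\end{equation}
The inductive step is then completed as follows. Apply Lemma \ref{moves}(c), with $X=k$ and without moving any point or multiplier, in two different large prime degrees. We get distinct polynomials $P_{\s0},P_{\s1}\in\PP_k$ in the interior of $\BB_\s$, which retain $\Gamma$ and satisfy $\CC(P_{\s j},k)=\CC(P,k)$. Put $\Gamma_{\s j}=\Gamma$. If the balls $\BB_{\s j}$ are small, conditions (i)--(iii) of Lemma \ref{tree} hold. So does (iv), by Lemma \ref{stable}(d) applied to $P_{\s j}$ on a suitable disc containing $B(0,k)$.

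Lemma \ref{tree} then provides continuum many non-conjugate prime transcendental functions $f_\omega$. Their cycles are repelling, lie in $A$ and cover $A$. It remains to obtain (\ref{goal}) in a way that makes these functions isospectral and gives (A) or (B). Below, $P$ denotes the current polynomial, starting from $P_\s$. Lemma \ref{moves} is always used with $\UU$ the interior of $\BB_\s$, and its set $\Gamma$ consists of $\Gamma_\s$, of $\CC(P,X)$ and of the cycles already selected in the present step.

\smallskip
\textit{Case} (A). For finitely many cycles, call the multiset of their pairs (period, multiplier) their \textit{list}. We require in addition that $\CC(P_\s,k)$ have the same list $\Sigma_k$ for all words of length $k$, with $\Sigma_0=\emptyset$.

Suppose that this holds for $k-1$. Let $\Sigma_k$ be the smallest multiset containing the lists of $\CC(P_\s,k)$ for all words $\s$ of length $k-1$. It is finite, its multipliers have modulus greater than $1$, and its part with $|\la|\leq k-1$ is $\Sigma_{k-1}$. Now fix $\s$ and work with $X=k$. Applying Lemma \ref{moves}(a) once for each missing pair, we make the list of $\CC(P,k)$ equal to $\Sigma_k$. If $a_k$ is not periodic, we make it so by Lemma \ref{moves}(b) with $\la=k+1$, which does not change this list. In either case we select the cycle of $a_k$. Finally, we apply Lemma \ref{moves}(c), keeping all multipliers and taking $x^*\in A$, with $x^*=x$ whenever $x\in A$. This moves neither $\Gamma_\s$ nor $a_k$, and gives (\ref{goal}) with the list $\Sigma_k$.

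Let $\s$ be the prefix of length $k$ of an infinite word $\omega$. For every longer prefix $\tau$, the set $\CC(P_\tau,k)$ contains $\CC(P_\s,k)$ and has the same finite list $\Sigma_k$, so the two sets are equal. Every cycle of $f_\omega$ belongs to some $\Gamma_\tau$. Hence the cycles of $f_\omega$ with multiplier of modulus at most $k$ are exactly those of $\CC(P_\s,k)$. Their list is $\Sigma_k$, which is finite and independent of $\omega$. This proves both isospectrality and (A).

\smallskip
\textit{Case} (B). Let $\Lambda=\{\la\in\Q(i):|\la|>1\}$. Every disc contains infinitely many points of $A$, so we can partition $A$ into dense sets $A_\la$, $\la\in\Lambda$. Call a cycle \textit{good} if its multiplier $\la$ belongs to $\Lambda$ and its points belong to $A_\la$. We require in addition that all cycles of $\Gamma_\s$ be good. Fix a sequence $(n_k,\la_k)$ in which every pair $(n,\la)$, with $n\geq 1$ and $\la\in\Lambda$, appears infinitely often.

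Let $\s$ have length $k-1$. If $a_k$ is not covered by $\Gamma_\s$, use Lemma \ref{moves}(b), with $X=0$, to create a cycle through $a_k$ whose multiplier is the $\la$ with $a_k\in A_\la$, and select it. Next use Lemma \ref{moves}(a), with $X=0$, to create a further cycle with period $n_k$ and multiplier $\la_k$, and select it too. Finally, apply Lemma \ref{moves}(c) with $X=k$. Choose $\la_\gamma^*\in\Lambda$ and then $x^*\in A_{\la_\gamma^*}$ for $x\in\gamma$, leaving unchanged every multiplier and every point which already satisfies its condition. This moves neither $\Gamma_\s$ nor $a_k$, keeps the multipliers of the cycles just created, and gives (\ref{goal}) with good cycles only.

Thus, for every $\omega$, the cycle of $f_\omega$ through a point of $A_\la$ has multiplier $\la$, and each $\Lambda_n(f_\omega)$ consists of all elements of $\Lambda$, each repeated infinitely often. This proves both isospectrality and (B).
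\qed

\end{document}
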